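\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bE{\mathbb{E}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\bn{\mathbf{n}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{A Short Proof of the $W^n_2$-Theory of\\
Stochastic Parabolic Systems on $C^1$-domains}
\author{Claude}
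\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K.-H.~Kim and K.~Lee on unique
solvability of non-divergence stochastic parabolic systems in weighted Sobolev
spaces on bounded $C^1$-domains. It covers every real order of smoothness under
their regularity assumptions. It needs no solvability theory on a half space or
for single equations, and the boundary is not flattened. We take the
admissibility hypothesis in the form that the original argument uses: in the
normal direction and, for existence when the weight exponent is less than the
dimension, along a path of problems. Two examples show that the theorem is false
if either requirement is dropped.
\end{abstract}

\section{Introduction}

We study the Dirichlet problem for the system
\begin{equation}\label{main}
du=(A^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f)\,dt+(\Sigma^iu_{x^i}+\nu u+g)\,dw_t,
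\qquad u(0)=u_0,
\end{equation}
in a bounded $C^1$-domain $\cO\subset\bR^d$. The unknown has $d_1$ components.
The coefficients $A^{ij},b^i,c$ are $d_1\times d_1$ matrices, $\Sigma^i,\nu$ are
such matrices with entries in $\ell_2$, and $g\,dw_t$ means
$\sum_l g_l\,dw^l_t$. All of them may depend on $(\omega,t,x)$. Problems of this
kind occur in nonlinear filtering and in models of random strings.

Derivatives of solutions are usually unbounded near $\partial\cO$, and Krylov
\cite{Kr94} measured them with powers of the distance to the boundary. For single
equations the weighted $L_p$-theory was developed on a half space in \cite{KLo}
and on $C^1$-domains in \cite{Kim04}, with tools from \cite{KK,Lo}. Kim and Lee
treated systems for $p=2$, in divergence form in \cite{KL11} and in the form
\eqref{main} in \cite{KL}. Later work concerns single equations on rougher domains
\cite{Kim14,Seo}, deterministic systems \cite{KKL}, tangential noise \cite{Du} and
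the Neumann problem \cite{KRy}.

Our purpose is to reprove the main result of \cite{KL}, Theorem 4.8. (We use the
numbering and wording of the arXiv version, and have not compared it with the
journal version.) The only proof known to us is the original one. It solves the
problem on a half space, first for coefficients independent of $x$ and then for
variable ones, the latter in six cases according to the order of smoothness
$\gamma$. It then flattens $\partial\cO$ by a specially regularized map and obtains
existence from the theory of single equations. We work in $\cO$ throughout and use
three observations.
\begin{enumerate}
\item For smoothed coefficients, one parametrix reduces every order of smoothness
to $\gamma=0$.
\item At $\gamma=0$, a slowly varying partition of unity cuts the solution into
compactly supported pieces. On each piece near the boundary the distance to
$\partial\cO$ is almost an affine function, so the admissibility hypothesis applies
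to the piece directly.
\item The error made by smoothing the coefficients need not be a small operator,
but its square is small. This replaces the six cases.
\end{enumerate}
The main inputs are four classical facts, listed in Section \ref{whole}. No result
of \cite{KL} is used in the proof.

One correction is necessary. Read literally, Theorem 4.8 of \cite{KL} is false. It
assumes an a priori estimate, called admissibility, only on the half space
$\{x^1>0\}$ and only for the given coefficients. Its proof uses that estimate on
the half spaces tangent to $\cO$, and also along the segment of coefficients in the
method of continuity. Theorem \ref{thm} below states these hypotheses explicitly.
It needs the second one only for existence, and only when the weight exponent
$\theta$ is less than $d$. Remark \ref{compare} explains why it contains every case
to which the original argument applies.

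Several devices are borrowed. Localization to layers parallel to the boundary is
standard in this theory \cite{KLo,Lo}. Slowly varying partitions of unity come
from \cite{KK}, and smoothing at the scale of the distance to the boundary appears
in Case 5 of the proof of \cite[Theorem 3.12]{KL}. Our parametrix is the usual
patching of local inverses; see \cite{Am} for a systematic account. Flattening was
avoided in \cite{Kim14}, for single equations and a small range of weights, by
means of Hardy's inequality. Comparison with half spaces at small scales is
familiar from Reifenberg flat domains \cite{DK}. The examples rest on Krylov's
discovery that gradient noise weakens boundary decay \cite{Kr03} (see also
\cite{Ge}), and they follow the pattern of his example in \cite{Kim14}.

Section \ref{whole} contains two lemmas on $\bR^d$, and Section \ref{half} defines
admissibility. The theorem is stated and proved in Section \ref{domain}. The
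examples are in Section \ref{examples} and play no part in the proof.

We write $D_iu=u_{x^i}$, denote derivatives of order $k$ by $D^k$, and sum over
repeated $i,j$. The letter $N$ denotes constants that may change from line to line,
and $F\sim G$ means $N^{-1}F\le G\le NF$. The variable $\omega$ is suppressed.

\section{The system on the whole space}\label{whole}

Fix $T<\infty$ and a complete probability space with a filtration $\{\cF_t\}$ and
independent $\{\cF_t\}$-Wiener processes $w^1,w^2,\dots$. We write
$H^s=(1-\Delta)^{-s/2}L_2(\bR^d)$, for vector-valued and $\ell_2$-valued functions
alike. For a separable Hilbert space $E$, let $\bL(E)$ be the space of predictable
$E$-valued processes with finite norm
\[
\|u\|_{\bL(E)}^2=\bE\int_0^Te^{-\mu t}\|u(t)\|_E^2\,dt .
\]
All $\mu\ge0$ give equivalent norms, and constants $N$ do not depend on $\mu$
unless we say so. Integration against the probability measure
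$\mu e^{-\mu t}dt+e^{-\mu T}\delta_T$ on $[0,T]$ shows that
\begin{equation}\label{weight}
\int_0^tF\le C+\int_0^tG\quad\forall t\le T
\qquad\Longrightarrow\qquad
\int_0^Te^{-\mu t}F\,dt\le C+\int_0^Te^{-\mu t}G\,dt .
\end{equation}

We call $y=(f,g,u_0)$ the \emph{data}. Equations are understood in the sense of
distributions, and processes that agree for almost all $(\omega,t)$ are identified.
The parabolicity condition is
\begin{equation}\label{par}
\xi_i^*A^{ij}\xi_j-\tfrac12|\Sigma^i\xi_i|^2\ge\delta|\xi|^2
\qquad\text{for all }\xi_1,\dots,\xi_d\in\bR^{d_1},
\end{equation}
where $\delta>0$. Its left side is concave in $(A,\Sigma)$, so \eqref{par} is
preserved by averaging.

Let $B^0$ be the space of bounded Borel functions, and let
$B^{k+\vartheta}=C^{k,\vartheta}$ for $k=0,1,\dots$ and $0<\vartheta\le1$. Put
$|\kappa|_+=|\kappa|$ if $\kappa\in\bZ$. Otherwise $|\kappa|_+$ is any fixed number
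larger than $|\kappa|$. We use the following known facts.

\medskip\noindent
(V) \emph{Variational solutions} \cite{KR}. Let $V\subset H\subset V^*$ be a
Gelfand triple of separable Hilbert spaces. Let $\cL:V\to V^*$ and
$\cS:V\to\ell_2(H)$ be predictable, uniformly bounded linear operators with
$2\langle\cL z,z\rangle+\|\cS z\|^2\le-\delta\|z\|_V^2+N_1\|z\|_H^2$. For
$f\in\bL(V^*)$, $g\in\bL(\ell_2(H))$ and $z_0\in L_2(\Omega,\cF_0,H)$, the equation
$dz=(\cL z+f)dt+(\cS z+g)dw_t$, $z(0)=z_0$, has a unique solution in $\bL(V)$.
Moreover $\sup_t\bE\|z(t)\|_H^2<\infty$, and for $t\le T$
\[
\bE\int_0^t\|z\|_V^2\le N\Big(\bE\|z_0\|_H^2
+\bE\int_0^t\big(\|f\|_{V^*}^2+\|g\|^2\big)\Big).
\]
If $N_1=0$, then $N$ depends only on $\delta$ and the bound for $\cS$.

\smallskip\noindent
(C) \emph{Commutators} \cite[Section 18.1]{Ho}. If all derivatives of $a$ are
bounded, then $[(1-\Delta)^{s/2},a]$ maps $H^{s-1}$ to $L_2$. Its norm is controlled
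by finitely many of these bounds, locally uniformly in $s$.

\smallskip\noindent
(M) \emph{Multipliers} \cite[Lemma 5.2]{Kr99}. We have
$\|av\|_{H^\kappa}\le N|a|_{B^{|\kappa|_+}}\|v\|_{H^\kappa}$. Here and in (C), the
entries of $a$ may be $\ell_2$-valued.

\smallskip\noindent
(H) \emph{Hardy's inequality} \cite{Ne}. In a bounded Lipschitz domain,
$\|v/\operatorname{dist}(\cdot,\partial\cO)\|_{L_2}\le N\|v_x\|_{L_2}$ for
$v\in H^1_0(\cO)$.

\medskip
For $r>0$, let $H^s_r$ be $H^s$ with the norm $\|(1-r^2\Delta)^{s/2}v\|_{L_2}$.

\begin{lemma}\label{local}
Let $r,s_0>0$. Suppose that $A,\Sigma$ are predictable, satisfy \eqref{par} on
$\bR^d$, and $|D^kA|+|D^k\Sigma|\le N_kr^{-k}$ for all $k\ge0$. There are
$\lambda,N>0$, depending only on $d,d_1,\delta,s_0$ and the $N_k$, with the following
property. If $|s|\le s_0$ and the right side of \eqref{localest} is finite, then
\[
dv=\big(D_i(A^{ij}D_jv)-\lambda r^{-2}v+f\big)dt+(\Sigma^iD_iv+g)\,dw_t,
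\qquad v(0)=v_0,
\]
has a unique solution in $\bL(H^{s+2})$, and
\begin{equation}\label{localest}
r^{-2}\|v\|^2_{\bL(H^{s+2}_r)}\le N\Big(r^2\|f\|^2_{\bL(H^s_r)}
+\|g\|^2_{\bL(H^{s+1}_r)}+\bE\|v_0\|^2_{H^{s+1}_r}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=(1-r^2\Delta)^{(s+1)/2}$ and $z=\Lambda v$. The system for $z$ has the
same form, with the additional terms $D_i([\Lambda,A^{ij}]D_j\Lambda^{-1}z)$ in the
drift and $[\Lambda,\Sigma^i]D_i\Lambda^{-1}z$ in the noise. By (C) and dilation,
$[\Lambda,A^{ij}]D_j\Lambda^{-1}$ and $[\Lambda,\Sigma^i]D_i\Lambda^{-1}$ have norm
at most $N/r$ on $L_2$. Hence, by \eqref{par}, the operators of this system satisfy
\[
2\langle\cL z,z\rangle+\|\cS z\|^2
\le-2\delta\|z_x\|^2+Nr^{-1}\|z_x\|\|z\|+(N-2\lambda)r^{-2}\|z\|^2
\le-\delta\big(\|z_x\|^2+r^{-2}\|z\|^2\big)
\]
for large $\lambda$. Apply (V) with $H=L_2$ and $\|z\|_V=r^{-1}\|z\|_{H^1_r}$, and
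then \eqref{weight}.
\end{proof}

A function with small supremum need not be a small multiplier on $H^\kappa$ when
$\kappa$ is a nonzero integer. The next lemma isolates the part that is not small.
That part gains one derivative, and it is small if it is allowed to lose one.

\begin{lemma}\label{split}
Let $|a|_{B^{|\kappa|_+}}\le L$ and $\sup|a|\le\varepsilon$. Multiplication by $a$ on
$H^\kappa$ is a sum of linear operators $a'+a''$ with
$\|a'\|_{H^\kappa\to H^\kappa}=o(1)$, and $a''=0$ unless $\kappa\in\bZ\setminus\{0\}$.
In that case
\[
\|a''\|_{H^{s-1}\to H^s}\le N,\qquad \|a''\|_{H^s\to H^{s-1}}=o(1),
\]
where $s=\kappa$ if $\kappa>0$ and $s=\kappa+1$ if $\kappa<0$. Here $o(1)\to0$ as
$\varepsilon\to0$, and both $o(1)$ and $N$ are uniform in $a$.
\end{lemma}

\begin{proof}
The case $\kappa=0$ is clear. If $\kappa\notin\bZ$, the interpolation inequality for
H\"older norms gives $|a|_{B^{\kappa'}}=o(1)$ for a noninteger $\kappa'$ strictly
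between $|\kappa|$ and $|\kappa|_+$. Then (M) applies with $\kappa'$ in place of
$|\kappa|_+$.

Let $\kappa=k$ be a positive integer. By interpolation, $\sup|D^la|=o(1)$ for $l<k$.
Expanding $(1-\Delta)^k$, write the identity as $\sum_{|\beta|\le k}T_\beta D^\beta$,
where $T_\beta:L_2\to H^k$ is a constant multiple of $(1-\Delta)^{-k}D^\beta$. Define
\[
a''v=\sum_{|\beta|=k}T_\beta\big((D^\beta a)v\big),\qquad a'=a-a''.
\]
Then $a''$ is bounded even from $L_2$ to $H^k$. By Leibniz's rule, $a'$ involves only
derivatives of $a$ of order less than $k$, so it is $o(1)$ on $H^k$. For the same
reason $a$ is $o(1)$ on $H^{k-1}$. Hence $a''=a-a'$ is $o(1)$ from $H^k$ to $H^{k-1}$.
For $\kappa=-k$, split the transpose $a^*$ on $H^k$ in this way and take adjoints.
\end{proof}

The splitting is given by explicit formulas, so it preserves predictability.

\section{The system on a half space}\label{half}

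On a half space we need only a definition. Let $\bn$ be a unit vector and
$h(x)=x\cdot\bn$.

\begin{definition}\label{adm}
Let $A,\Sigma$ depend only on $(\omega,t)$. The triple $(A,\Sigma,\theta)$ is
\emph{admissible in the direction $\bn$ with constant $N_0$} if the following holds.
Let $u\in L_2(\Omega,C([0,T],C^2))$ vanish outside a nonrandom compact subset of
$\{h>0\}$ and satisfy
\begin{equation}\label{frozen}
du=(A^{ij}u_{x^ix^j}+f)\,dt+(\Sigma^iu_{x^i}+g)\,dw_t,\qquad u(0)=u_0.
\end{equation}
Then, for every $t\le T$,
\begin{equation}\label{admest}
\bE\int_0^t\!\!\int|u/h|^2h^{\theta-d}\le N_0\Big(
\bE\int_0^t\!\!\int\big(|hf|^2+|g|^2\big)h^{\theta-d}
+\bE\int|u_0|^2h^{\theta-d}\Big).
\end{equation}
\end{definition}

For $\bn=e_1$ this is \cite[Definition 3.3]{KL}. As there, the constant is understood
not to depend on the length of the time interval; the last step of the proof in
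\cite{KL} also uses every $t\le T$.

Convolution in $x$ commutes with \eqref{frozen}. Therefore \eqref{admest} extends to
solutions $u\in\bL(H^2)$ with square integrable data and the same support condition.
It also holds for $h(x)=(x-p)\cdot\bn$, by translation, and with the factor
$e^{-\mu t}$ in the time integrals, by \eqref{weight}.

\begin{example}\label{heat}
Let $\alpha=\theta-d\in(-1,1)$ and $\bn=e_1$. Consider
$du=(\Delta u+f)dt+(\sigma u_{x^2}+g)dw_t$ with $|\sigma|_{\ell_2}\le1$, the term
$\sigma u_{x^2}$ being absent if $d=1$. It\^o's formula for $\int|u|^2h^\alpha dx$
gives, in the norms of \eqref{admest},
\[
2\|u_{x^1}\|^2-\alpha(\alpha-1)\|u/h\|^2\le\|u_0\|^2+2\|g\|^2+2\|u/h\|\,\|hf\|.
\]
By the one-dimensional Hardy inequality
$\|u_{x^1}\|^2\ge\frac14(1-\alpha)^2\|u/h\|^2$, the left side is at least
$\frac12(1-\alpha^2)\|u/h\|^2$. So this equation is admissible, locally uniformly in
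$\alpha$. The same computation applies to $du=(\delta\Delta u+f)dt+g\,dw_t$ in every
direction.
\end{example}

\section{The system on a bounded $C^1$-domain}\label{domain}

Let $\cO$ be a bounded $C^1$-domain and $\rho(x)=\operatorname{dist}(x,\partial\cO)$.
Let $\psi\in C^\infty(\cO)$ be a regularized distance, so that $\psi\sim\rho$ and
$|D^k\psi|\le N_k\psi^{1-k}$ \cite[Chapter VI]{St}. Fix
$0\le\phi\in C_0^\infty((-1,1))$ with $\sum_{k\in\bZ}\phi^2(\cdot-k)=1$. Note that
$\phi=1$ near $0$. The space $H^s_{2,\theta}=H^s_{2,\theta}(\cO)$ consists of the
distributions on $\cO$ with
\begin{equation}\label{norm}
\|u\|^2_{H^s_{2,\theta}}=\sum_{n\in\bZ}e^{-n\theta}
\big\|\big(\phi(n+\ln\psi)u\big)(e^{-n}\,\cdot)\big\|^2_{H^s}<\infty .
\end{equation}
It does not depend on the choice of cutoff functions, and multiplication by
$\psi^\kappa$ is an isomorphism of $H^s_{2,\theta}$ onto $H^s_{2,\theta-2\kappa}$
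\cite{Lo}. For solutions and data we use the Hilbert spaces
\[
X^s=\bL(H^{s+2}_{2,\theta-2}),\qquad
Y^s=\bL(H^s_{2,\theta+2})\times\bL(H^{s+1}_{2,\theta})
\times L_2(\Omega,\cF_0,H^{s+1}_{2,\theta}).
\]
In the notation of \cite{KL}, $X^\gamma=\psi\bH^{\gamma+2}_{2,\theta}(\cO,T)$ and
\[
Y^\gamma=\psi^{-1}\bH^\gamma_{2,\theta}(\cO,T)\times
\bH^{\gamma+1}_{2,\theta}(\cO,T,\ell_2)\times U^{\gamma+2}_{2,\theta}(\cO).
\]
Under the assumptions below, the drift and noise terms of a solution $u\in X^\gamma$
lie in the first two factors of $Y^\gamma$. So these solutions are exactly the
solutions of class $\mathfrak H^{\gamma+2}_{2,\theta}(\cO,T)$ in \cite{KL}.

Put $|a|^{(l)}_0=\sup\psi^l|a|$ and, for $\kappa=k+\vartheta$ with $0<\vartheta\le1$,
\[
|a|^{(l)}_\kappa=\sum_{|\beta|\le k}\sup_\cO\psi^{|\beta|+l}|D^\beta a|
+\sum_{|\beta|=k}\sup_{x\ne x'}\big(\psi(x)\wedge\psi(x')\big)^{\kappa+l}
\frac{|D^\beta a(x)-D^\beta a(x')|}{|x-x'|^\vartheta}.
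\]
Fix $\gamma,\theta\in\bR$. Our first assumption collects Assumptions 2.2 and 4.6 of
\cite{KL}.

\begin{assumption}\label{reg}
(i) The coefficients are measurable for the product of the predictable and Borel
$\sigma$-fields, and \eqref{par} holds.

(ii) $A$ and $\Sigma$ are continuous at each $x\in\cO$, uniformly in $(\omega,t)$.

(iii) As $\rho(x)\to0$, uniformly in $(\omega,t)$,
\[
\sup_{|x-x'|\le\rho(x)\wedge\rho(x')}\big(|A(x)-A(x')|+|\Sigma(x)-\Sigma(x')|\big)
+\big(\rho|b|+\rho^2|c|+\rho|\nu|\big)(x)\to0 .
\]

(iv) For all $(\omega,t)$,
\[
|A|^{(0)}_{|\gamma|_+}+|b|^{(1)}_{|\gamma|_+}+|c|^{(2)}_{|\gamma|_+}
+|\Sigma|^{(0)}_{|\gamma+1|_+}+|\nu|^{(1)}_{|\gamma+1|_+}\le L .
\]
\end{assumption}

For $p\in\partial\cO$, let $\bn(p)$ be the inner unit normal. For $x\in\cO$ near
$\partial\cO$, choose unit vectors $\bn(x)$ in any way such that $\bn(x)\to\bn(p)$ as
$x\to p\in\partial\cO$. The normal at a nearest boundary point is one such choice.

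\begin{assumption}\label{normal}
There are $N_0,\rho_0>0$ such that, whenever $\rho(x)<\rho_0$, the triple
$(A(\cdot,x),\Sigma(\cdot,x),\theta)$ is admissible in the direction $\bn(x)$ with
constant $N_0$.
\end{assumption}

For $\tau\in[0,1]$ put $A^{ij}_\tau=(1-\tau)A^{ij}+\tau\delta\,\delta^{ij}I$ and
$\Sigma_\tau=\sqrt{1-\tau}\,\Sigma$. These coefficients satisfy Assumption \ref{reg}
uniformly in $\tau$.

\begin{assumption}\label{path}
There is a continuous path of points $(\tau,\theta')\in[0,1]\times\bR$, from
$(0,\theta)$ to a point with $\theta'\ge d$, along which
$(A_\tau,\Sigma_\tau,\theta')$ satisfies Assumption \ref{normal} with fixed
$N_0,\rho_0$.
\end{assumption}

If $\theta\ge d$, the constant path shows that this adds nothing to Assumption
\ref{normal}. We can now state the theorem.

\begin{theorem}\label{thm}
Let $\gamma,\theta\in\bR$, and let Assumptions \ref{reg} and \ref{normal} hold.

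{\rm(i)} For each $(f,g,u_0)\in Y^\gamma$, problem \eqref{main} has at most one
solution $u\in X^\gamma$, and
\[
\|\psi^{-1}u\|_{\bH^{\gamma+2}_{2,\theta}(\cO,T)}\le N\Big(
\|\psi f\|_{\bH^\gamma_{2,\theta}(\cO,T)}
+\|g\|_{\bH^{\gamma+1}_{2,\theta}(\cO,T,\ell_2)}
+\|u_0\|_{U^{\gamma+2}_{2,\theta}(\cO)}\Big).
\]
The constant depends only on $d,d_1,\gamma,\theta,T,\cO$ and on the constants and
moduli of continuity in the two assumptions.

{\rm(ii)} The solution exists if $\theta\ge d$ or, more generally, if Assumption
\ref{path} holds.
\end{theorem}

\begin{remark}\label{compare}
(i) Assumption 3.10 of \cite{KL} asks for admissibility in the direction $e_1$. The
proof there applies the half-space theorem to the coefficients transformed by a
flattening map $\Psi$. After a linear change of variables, admissibility of those
coefficients is Assumption \ref{normal} with $\bn=\Psi^1_x/|\Psi^1_x|$.

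(ii) In \cite{KL}, existence comes from the method of continuity along
$(A_\tau,\Sigma_\tau,\theta)$, $0\le\tau\le1$. This requires admissibility on the
whole segment, and $d-1<\theta<d+1$ for the heat equation at its end. By Example
\ref{heat}, the segment can then be continued with $\tau=1$ to $\theta'=d$. So
Assumption \ref{path} holds whenever that argument applies.

(iii) Theorem 3.4 of \cite{KL} gives four algebraic conditions for admissibility.
Each one that holds for some $\theta<d$ persists as $\theta$ increases to $d$. Thus
any of them, satisfied uniformly in coordinates with first axis $\bn(x)$, yields both
Assumptions \ref{normal} and \ref{path}.
\end{remark}

\subsection*{Equivalent norms and smooth coefficients}

The proof has a large integer parameter $m$. Put $r=\psi\wedge e^{-m}$ and, for
$n\ge m$,
\[
r_n=e^{-n},\qquad \zeta_n=\phi(n+\ln r),\qquad
\chi_n=\zeta_{n-1}^2+\zeta_n^2+\zeta_{n+1}^2\qquad(\zeta_{m-1}=0).
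\]
Thus the layers of width greater than $e^{-m}$ are merged into one. These functions
belong to $C_0^\infty(\cO)$, because $\phi=1$ near $0$. We have $\sum\zeta_n^2=1$,
$\chi_n=1$ near $\supp\zeta_n$, $r\sim r_n$ on $\supp\chi_n$, and
$|D^k\zeta_n|\le N_kr_n^{-k}$. \emph{From now on, constants $N$ are independent of
$m$, $n$ and $\mu$ unless we say otherwise.}

Let $X^s_n$ and $Y^s_n$ be the spaces of solutions and data in Lemma \ref{local} with
$r=r_n$. Their squared norms are $r_n^{\theta-d}$ times the two sides of
\eqref{localest}, without the factor $N$. We renorm $X^s$ and $Y^s$ by
\[
\|u\|_{X^s}^2=\sum_{n\ge m}\|\zeta_nu\|^2_{X^s_n},\qquad
\|y\|_{Y^s}^2=\sum_{n\ge m}\|\zeta_ny\|^2_{Y^s_n}.
\]
Only finitely many terms of \eqref{norm} have changed, so for fixed $m$ these norms
are equivalent to the old ones. Since $\chi_n\zeta_k=0$ for $|n-k|>2$, (M) and
dilation give
\begin{equation}\label{sum}
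\sum_n\|\chi_nu\|^2_{X^s_n}\le N\|u\|^2_{X^s},\qquad
\Big\|\sum_n\chi_nv_n\Big\|^2_{X^s}\le N\sum_n\|v_n\|^2_{X^s_n}.
\end{equation}
The same holds with $\zeta_n$ in place of $\chi_n$, and with $Y$ in place of $X$. In
the rest of this section $\|\cdot\|$ is the norm of $\bL(L_2(\cO,r^{\theta-d}dx))$ or,
for initial values, of $L_2(\Omega,L_2(\cO,r^{\theta-d}dx))$. Then
\begin{equation}\label{integer}
\|u\|_{X^{-2}}\sim\|u/r\|,\quad
\|u\|_{X^0}\sim\|u/r\|+\|u_x\|+\|ru_{xx}\|,\quad
\|rf\|+\|g\|+\|u_0\|\le N\|y\|_{Y^0}.
\end{equation}

Fix $c_0>0$ with $c_0\psi\le\rho/2$, and let
\[
\varepsilon(x)=\sup_{\omega,t}\Big[\sup_{|x'-x|\le c_0r(x)}
\big(|A(x')-A(x)|+|\Sigma(x')-\Sigma(x)|\big)+\big(r|b|+r^2|c|+r|\nu|\big)(x)\Big].
\]
We have $\varepsilon\le N$ and
\begin{equation}\label{eps}
\varepsilon(x)\to0\ \text{ as }\rho(x)\to0,\text{ uniformly in }m;\qquad
\sup_\cO\varepsilon\to0\ \text{ as }m\to\infty .
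\end{equation}
The first limit is Assumption \ref{reg}(iii). The second follows from the first and,
on compact subsets of $\cO$, from parts (ii) and (iv) of that assumption.

Let $\varphi_n$ be the dilates of a fixed nonnegative mollifier, supported in
$\{|x|\le c_0r_n/e\}$. Put
\[
\bar A=\sum_n\zeta_n^2\,(A*\varphi_n),\qquad
\bar\Sigma=\sum_n\zeta_n^2\,(\Sigma*\varphi_n).
\]
At $x$, this is an average over $\{|x'-x|\le c_0r(x)\}$, so $\bar A,\bar\Sigma$
satisfy \eqref{par}. Subtracting the constants $A(x),\Sigma(x)$ before
differentiating, we get
\begin{equation}\label{smooth}
|\bar A-A|+|\bar\Sigma-\Sigma|+r^k\big(|D^k\bar A|+|D^k\bar\Sigma|\big)
\le N_k\varepsilon,\qquad k\ge1 .
\end{equation}
The next three lemmas concern the system
\begin{equation}\label{ref}
du=(\cL u+f)\,dt+(\cS u+g)\,dw_t,\quad u(0)=u_0,\qquad
\cL=D_i\bar A^{ij}D_j,\quad\cS=\bar\Sigma^iD_i .
\end{equation}
Fix an integer $q\ge|\gamma|+2$.

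\begin{lemma}\label{parametrix}
There are linear operators
\[
Q_1,Q_2:Y^s\to X^s,\qquad K_1:Y^s\to Y^{s+q},\qquad K_2:X^s\to X^{s+q},
\]
the same for all $|s|\le q$ and of norm at most $N$, such that for $y\in Y^s$:

{\rm(i)} $Q_1y$ solves \eqref{ref} with data $y-K_1y$;

{\rm(ii)} if $u\in X^s$ solves \eqref{ref} with data $y$, then $u=Q_2y+K_2u$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} with $r=r_n$, $s_0=2q$ and the coefficients
$\chi_n\bar A^{ij}+(1-\chi_n)\delta\,\delta^{ij}I$ and $\chi_n\bar\Sigma^i$. These
agree with $\bar A,\bar\Sigma$ near $\supp\zeta_n$. We obtain $\lambda$ and uniformly
bounded solution operators $R_n:Y^s_n\to X^s_n$, which by uniqueness do not depend on
$s$. Put
\[
C_n^\pm v=\big([\zeta_n,\cL]v\pm\lambda r_n^{-2}\zeta_nv,\ [\zeta_n,\cS]v,\ 0\big).
\]
The two commutators have orders one and zero. Hence
$\|C_n^\pm v\|_{Y^{s+1}_n}\le N\|v\|_{X^s_n}$, and $C_n^\pm=\chi_nC_n^\pm\chi_n$. By
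\eqref{sum}, the operators
\[
Qy=\sum_n\zeta_nR_n(\zeta_ny),\qquad Ky=-\sum_nC_n^-R_n(\zeta_ny),\qquad
K'u=\sum_n\zeta_nR_nC_n^+u
\]
are bounded from $Y^s$ to $X^s$, from $Y^s$ to $Y^{s+1}$ and from $X^s$ to $X^{s+1}$,
respectively, for $-2q\le s\le2q-1$.

If $v=R_n(\zeta_ny)$, then $\zeta_nv$ solves \eqref{ref} with data
$\zeta_n^2y+C_n^-v$. Summing over $n$, we see that $Qy$ solves \eqref{ref} with data
$y-Ky$. Conversely, let $u\in X^s$ solve \eqref{ref} with data $y$. Then $\zeta_nu$
solves the $n$th system on $\bR^d$ with data $\zeta_ny+C_n^+u$, so
$\zeta_nu=R_n(\zeta_ny+C_n^+u)$. Multiplying by $\zeta_n$ and summing gives
$u=Qy+K'u$. It remains to iterate, taking
\[
Q_1=Q\sum_{l<q}K^l,\qquad K_1=K^q,\qquad
Q_2=\sum_{l<q}(K')^lQ,\qquad K_2=(K')^q.\qedhere
\]
\end{proof}

Part (ii) contains a regularity statement. If $-q\le s\le0$ and $u\in X^s$ solves
\eqref{ref} with data $y\in Y^0$, then
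\begin{equation}\label{lift}
u\in X^0\qquad\text{and}\qquad\|u\|_{X^0}\le N\big(\|y\|_{Y^0}+\|u\|_{X^s}\big).
\end{equation}

\begin{lemma}\label{boundary}
For each $m$ there is $\mu_0$ such that, for $\mu\ge\mu_0$, every solution $u\in X^0$
of \eqref{ref} with data $y\in Y^0$ satisfies $\|u\|_{X^0}\le N\|y\|_{Y^0}$.
\end{lemma}

\begin{proof}
By \eqref{lift} with $s=-2$ and \eqref{integer}, it suffices to estimate $\|u/r\|$.

\textbf{Step 1.} For $M\ge1$, $k\in\bZ$ and $z\in\bZ^d$, put
\[
\eta_{k,z}(x)=\phi\big(M^{-1}\ln\psi(x)-k\big)
\prod_{i=1}^d\phi\big(e^{-(k+2)M}x^i-z^i\big).
\]
Then $\sum\eta_{k,z}^2=1$, and each point lies in at most $2^{d+1}$ of the supports.
On $\supp\eta_{k,z}$ we have $\psi e^{-(k+2)M}\le e^{-M}$. Therefore
\begin{equation}\label{slow}
\psi|D\eta_{k,z}|+\psi^2|D^2\eta_{k,z}|\le N/M .
\end{equation}

\textbf{Step 2.} Let $\eta=\eta_{k,z}\not\equiv0$. Choose $x_0\in\supp\eta$ and a
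boundary point $p$ nearest to $x_0$, and set
\[
h(x)=(x-p)\cdot\bn(x_0),\qquad A_0=A(\cdot,x_0),\qquad\Sigma_0=\Sigma(\cdot,x_0).
\]
In this step $M$ is fixed, constants may depend on it, and $\ell=e^{kM}\to0$. All
limits are uniform in $z$.

On $\supp\eta$, both $\rho(x)$ and $|x-p|$ are comparable to $\ell$. Since
$\partial\cO$ is $C^1$ and $\bn(x_0)-\bn(p)\to0$, the signed distance to
$\partial\cO$ equals $h+o(\ell)$ on $\{|x-p|\le N\ell\}$. Hence $h/\rho\to1$ on
$\supp\eta$. As $h$ is affine, $h\sim\ell$ on the convex hull of $\supp\eta$ as well.
So this hull lies in $\cO$, and $\rho\sim\ell$ on it. Integrating \eqref{smooth} along
segments, we find that on $\supp\eta$
\[
|\bar A-A_0|+|\bar\Sigma-\Sigma_0|\le N\sup_{\rho\le N\ell}\varepsilon\to0 .
\]
Thus there is $k_0=k_0(M,m)$ such that for $k\le k_0$ we have $\rho(x_0)<\rho_0$ and,
on $\supp\eta$,
\begin{equation}\label{flat}
r=\psi,\qquad \tfrac12\le h/\rho\le2,\qquad
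|\bar A-A_0|+|\bar\Sigma-\Sigma_0|+r|D\bar A|\le1/M .
\end{equation}

\textbf{Step 3.} Let $k\le k_0$. The function $\eta u$ has compact support in
$\{h>0\}$. It solves \eqref{frozen} with coefficients $A_0,\Sigma_0$ and data
$(F,G,\eta u_0)$, where
\begin{align*}
F&=\eta f+\eta(\bar A^{ij}-A_0^{ij})u_{x^ix^j}+\eta\bar A^{ij}_{x^i}u_{x^j}
-A_0^{ij}\big(\eta_{x^i}u_{x^j}+\eta_{x^j}u_{x^i}+\eta_{x^ix^j}u\big),\\
G&=\eta g+\eta(\bar\Sigma^i-\Sigma_0^i)u_{x^i}-\Sigma_0^i\eta_{x^i}u .
\end{align*}
By \eqref{slow} and \eqref{flat}, with $N$ independent of $M$,
\[
r|F|+|G|\le1_{\supp\eta}\Big(r|f|+|g|+\frac NM\big(|u|/r+|u_x|+r|u_{xx}|\big)\Big).
\]
Apply \eqref{admest} to $\eta u$, replace $h$ by $r$ using \eqref{flat}, and sum over
$k\le k_0$ and $z$. The squares of these cutoff functions add up to one outside the
compact set $\cO'=\{\psi\ge e^{k_0M}\}$. Hence
\[
\|1_{\cO\setminus\cO'}u/r\|^2\le N\|y\|^2_{Y^0}+NM^{-2}\|u\|^2_{X^0}.
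\]

\textbf{Step 4.} In the norm of $L_2(\cO')$, equation \eqref{ref} and It\^o's isometry
give
\[
\bE\|u(t)\|_{L_2}^2\le3\,\bE\|u_0\|_{L_2}^2
+3\,\bE\int_0^t\big(T\|\cL u+f\|_{L_2}^2+\|\cS u+g\|_{L_2}^2\big)\,ds .
\]
Multiply by $e^{-\mu t}$ and integrate over $[0,T]$. This yields
$\|1_{\cO'}u/r\|^2\le N'\mu^{-1}(\|u\|^2_{X^0}+\|y\|^2_{Y^0})$, where $N'$ depends on
$m$ and $M$ but not on $\mu$. Altogether,
\[
\|u\|^2_{X^0}\le N\big(1+N'\mu^{-1}\big)\|y\|^2_{Y^0}
+N\big(M^{-2}+N'\mu^{-1}\big)\|u\|^2_{X^0}.
\]
Choose first $M$ and then $\mu$ large.
\end{proof}

\begin{lemma}\label{exist}
Under Assumption \ref{path}, problem \eqref{ref} has a solution in $X^0$ for every
$y\in Y^0$.
\end{lemma}

\begin{proof}
Here constants may depend on $m$ and $\mu$. Let $\cL_\tau,\cS_\tau$ be built from
$A_\tau,\Sigma_\tau$. For a large $\mu$, Lemma \ref{boundary} gives one a priori
estimate along the whole path.

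Consider its endpoint, where $\theta'\ge d$. If $y\in Y^0$ vanishes outside a compact
subset of $\cO$, then (V) gives a solution $u\in\bL(H^1_0(\cO))$. By (H), $u/\rho$ is
square integrable. Since $\rho^{\theta'-d}$ is bounded, $u$ belongs to $X^{-2}$ for
the weight $\theta'$, and so to $X^0$ by \eqref{lift}. Such data are dense in $Y^0$.
The a priori estimate therefore gives solvability for all data at the endpoint.

The substitution $u=\psi^\kappa\tilde u$, $\kappa=(\theta-\theta')/2$, carries each
problem on the path to the spaces with weight $\theta$. The new operators
$\psi^{-\kappa}\cL_\tau\psi^\kappa$ and $\psi^{-\kappa}\cS_\tau\psi^\kappa$ are
polynomials in $\kappa$ and $\sqrt{1-\tau}$, whose coefficients are bounded operators
from $X^0$ to the first and second factors of $Y^0$, respectively. So they are norm
continuous along the path. By the uniform a priori estimate and the contraction
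principle, solvability passes along the path in finitely many steps to $(0,\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
For each $m$, take $\mu=\mu_0$ from Lemma \ref{boundary}.

\textbf{Step 1.} By that lemma, the data for which \eqref{ref} has a solution in $X^0$
form a closed subspace of $Y^0$. Let $R_0:Y^0\to X^0$ be the orthogonal projection
onto this subspace followed by the solution map. For $|s|\le q$, the operator
$Q_1+R_0K_1$ maps $Y^s$ to $X^{s\wedge0}$. Hence
\[
R=Q_2+K_2(Q_1+R_0K_1)\qquad\text{satisfies}\qquad
\|R\|_{Y^s\to X^s}\le N,\quad|s|\le q .
\]
It has two properties.

(a) \emph{If $u\in X^\gamma$ solves \eqref{ref} with data $y\in Y^\gamma$, then
$u=Ry$.} Indeed, $u-Q_1y$ solves \eqref{ref} with data $K_1y\in Y^0$. It lies in $X^0$
by \eqref{lift}, and so equals $R_0K_1y$. Now use Lemma \ref{parametrix}(ii).

(b) \emph{Under Assumption \ref{path}, $Ry$ solves \eqref{ref} for every
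$y\in Y^\gamma$.} Indeed, $(Q_1+R_0K_1)y$ is a solution by Lemmas \ref{parametrix}(i)
and \ref{exist}, and it equals $Ry$ by Lemma \ref{parametrix}(ii).

\textbf{Step 2.} Problem \eqref{main} is problem \eqref{ref} with data $y+Pu$, where
\[
Pu=\Big((A^{ij}-\bar A^{ij})u_{x^ix^j}+(b^j-\bar A^{ij}_{x^i})u_{x^j}+cu,\ \
(\Sigma^i-\bar\Sigma^i)u_{x^i}+\nu u,\ \ 0\Big).
\]
Each term has the form
\begin{equation}\label{term}
aD^\beta u=\sum_n\zeta_n\,(\chi_na)\,(\zeta_nD^\beta u).
\end{equation}
For a term in the drift, consider $r_n^{2-|\beta|}(\chi_na)(r_n\,\cdot)$ and put
$\kappa=\gamma$. For a term in the noise, consider
$r_n^{1-|\beta|}(\chi_na)(r_n\,\cdot)$ and put $\kappa=\gamma+1$. On $\supp\chi_n$ we
have $\psi\ge r\sim r_n$. So, by Assumption \ref{reg}(iv) and \eqref{smooth}, these
functions have $B^{|\kappa|_+}$-norm at most $N$ and supremum at most
$N\sup\varepsilon$.

Split the middle factor in \eqref{term} by Lemma \ref{split}, after dilation by $r_n$,
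and sum using \eqref{sum}. Put $s=\gamma$ if $\gamma>-1$, and $s=\gamma+1$ if
$\gamma\le-1$. In view of \eqref{eps}, we obtain $P=P'+P''$ with
\[
\|P'\|_{X^\gamma\to Y^\gamma}=o(1),\qquad\|P''\|_{X^{s-1}\to Y^s}\le N,\qquad
\|P''\|_{X^s\to Y^{s-1}}=o(1)\qquad(m\to\infty).
\]
These bounds hold for each $(\omega,t)$ separately, so they do not depend on $\mu$.
Since $s-1\le\gamma\le s$, we also have $\|P''\|_{X^\gamma\to Y^\gamma}\le N$.

\textbf{Step 3.} According as $s=\gamma$ or $s=\gamma+1$, factor $P''RP''$ as
\[
X^\gamma\xrightarrow{P''}Y^{\gamma-1}\xrightarrow{R}X^{\gamma-1}
\xrightarrow{P''}Y^\gamma
\qquad\text{or}\qquad
X^\gamma\xrightarrow{P''}Y^{\gamma+1}\xrightarrow{R}X^{\gamma+1}
\xrightarrow{P''}Y^\gamma .
\]
In either chain one arrow is $o(1)$ and the others are bounded. The remaining terms of
$PRP$ contain $P'$. Hence $(RP)^2$ has norm $o(1)$ on $X^\gamma$. Fix $m$ so that this
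norm is at most $1/2$. Then $1-RP$ has the bounded inverse $(1+RP)(1-(RP)^2)^{-1}$.

By (a), any solution $u\in X^\gamma$ of \eqref{main} satisfies $u=R(y+Pu)$, that is,
\[
u=(1-RP)^{-1}Ry .
\]
As $m$ and $\mu$ are now fixed, our norms are equivalent to the original ones, and (i)
follows. Under Assumption \ref{path}, the same formula defines a solution, by (b).
This gives (ii).
\end{proof}

\section{Two examples}\label{examples}

Both examples come from the scalar equation
\begin{equation}\label{line}
dv=(v_{zz}+f)\,dt+(v_z+g_1)\,dw^1_t+\sum_{l\ge2}g_l\,dw^l_t,\qquad z>0,
\end{equation}
which satisfies \eqref{par} with $\delta=1/2$. In this section $\mu=0$.

\begin{lemma}\label{wedge}
{\rm(i)} Let $v\in\bL(H^1_0(0,\infty))$ solve \eqref{line} with $f=g=0$ and
$v(0)=e^{-z}$. Then $\bE v^2(t,z)\ge N^{-1}z^{3/2}$ for $0<z<1$ and almost all $t\le T$.

{\rm(ii)} Equation \eqref{line} is admissible for $\theta=1/4$, that is, for the weight
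$z^{-3/4}$.
\end{lemma}

\begin{proof}
Let $\cD=D_z^2+D_zD_{z'}+D_{z'}^2$ on the quadrant $W=\{z,z'>0\}$. A linear change of
variables turns $\cD$ into the Laplacian, $W$ into the wedge $0<\vartheta<2\pi/3$ in
polar coordinates $(\varrho,\vartheta)$, and the diagonal into its bisector. Put
$Z=\varrho^{3/2}\sin(3\vartheta/2)$, so that $Z\sim(z\wedge z')(z\vee z')^{1/2}$. By
separation of variables, the Dirichlet semigroup $e^{t\cD}$ acts on $ZF(\varrho)$ as the
heat semigroup of $\bR^5$ acts on the radial function $F$.

(i) The function $U=\bE\,v(t,z)v(t,z')$ belongs to $L_2(0,T;H^1_0(W))$. By It\^o's
formula, tested against products of test functions, it is a weak solution of
$U_t=\cD U$. Since $U(0)=e^{-z-z'}\ge N^{-1}Ze^{-\varrho^2/4}$, the comparison principle
gives
\[
U\ge N^{-1}Z\,(1+t)^{-5/2}e^{-\varrho^2/(4+4t)} .
\]
For almost all $t$ we have $\bE\|v(t)\|^2_{H^1}<\infty$, so $U(t)$ is continuous and we
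may put $z'=z$.

(ii) Let
$G=c_1\varrho^{-7/4}\sin\big(\frac74\min(\vartheta,\frac{2\pi}3-\vartheta)\big)$. This
function is continuous in the wedge and harmonic off the bisector. Across the bisector
its normal derivative jumps by a nonzero multiple of $c_1\varrho^{-11/4}$, because
$\cos(7\pi/12)\ne0$. So we can choose $c_1$ such that
\[
\langle G,\cD\Phi\rangle=-\int_0^\infty\Phi(z,z)\,z^{-11/4}\,dz,
\qquad\Phi\in C^2_0(W).
\]
We have $|G|\le NZ\varrho^{-13/4}$. As $13/4<5$, the heat semigroup of $\bR^5$ maps
$\varrho^{-13/4}$ to a function bounded by $N\varrho^{-13/4}$, uniformly in time. Fix
$t\le T$ and put $G_s=G-e^{(t-s)\cD}G$ for $s\le t$. This kernel is symmetric, and
\[
G_t=0,\qquad(\partial_s+\cD)G_s=\cD G,\qquad|G_s|\le N(z\wedge z')(z\vee z')^{-11/4}.
\]

A kernel $k\ge0$ that is homogeneous of degree $-1$ defines a bounded operator on
$L_2(0,\infty)$ if $\int_0^\infty k(1,z)z^{-1/2}dz<\infty$ \cite[Theorem 319]{HLP}. This
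applies to $k=(z\wedge z')(z\vee z')^{-11/4}(zz')^{3/8}$ and to $kz/z'$. Hence, in the
norm of $L_2(z^{-3/4}dz)$,
\[
|\langle G_s,h_1\otimes h_2\rangle|
\le N\min\big(\|h_1\|\,\|h_2\|,\ \|h_1/z\|\,\|zh_2\|\big).
\]
Now let $v$ be a compactly supported solution as in Definition \ref{adm}. It\^o's
formula for $\langle G_s,v\otimes v\rangle$ gives
\[
\bE\int_0^t\|v/z\|^2ds=\bE\langle G_0,v_0\otimes v_0\rangle
+\bE\int_0^t\Big\langle G_s,\ 2v\otimes f+2v_z\otimes g_1
+\sum_lg_l\otimes g_l\Big\rangle ds .
\]
In the norms of \eqref{admest}, this yields
\[
\|v/z\|^2\le N\big(\|v_0\|^2+\|v/z\|\,\|zf\|+\|v_z\|\,\|g\|+\|g\|^2\big).
\]
It\^o's formula for $\int v^2z^{-3/4}dz$ gives
$\|v_z\|\le N(\|v/z\|+\|v_0\|+\|zf\|+\|g\|)$. Substituting this bound and using Young's
inequality, we obtain \eqref{admest}.
\end{proof}

Below, $v$ is the solution from Lemma \ref{wedge}(i), and $\chi\in C_0^\infty((-1,1))$
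equals one near $0$. We take $\gamma=-1$ and $\theta=d-3/4$, which lies in $(d-1,d+1)$.

\begin{example}[Assumption \ref{path} cannot be dropped]
Let $d=d_1=1$ and $\cO=(0,2)$, and take the coefficients of \eqref{line}. By Lemma
\ref{wedge}(ii) and the symmetry $(z,w^1)\mapsto(-z,-w^1)$, they are admissible in both
directions. So Assumptions \ref{reg} and \ref{normal} hold, as do all hypotheses of
\cite[Theorem 4.8]{KL}.

The function $\chi v\in\bL(H^1_0(\cO))$ solves \eqref{main} with square integrable $f$,
with square integrable $g$ supported away from $\partial\cO$, and with bounded $u_0$.
These data belong to $Y^{-1}$. A solution in $X^{-1}$ would belong to
$\bL(H^1_0(\cO))$, since $\theta<d$, and would equal $\chi v$ by (V). But
$\chi v\notin X^{-1}$, because $\int_0^1z^{3/2}z^{-11/4}dz=\infty$. Thus there is no
solution.
\end{example}

\begin{example}[The normal direction cannot be replaced by $e_1$]
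Let $d=2$ and $d_1=1$, and take the coefficients of $du=\Delta u\,dt+u_{x^2}\,dw^1_t$. By
Example \ref{heat}, they are admissible in the direction $e_1$, with one constant for all
weights $\theta'\in[\theta,d]$. So Assumptions \ref{normal} and \ref{path} hold with
$e_1$ in place of $\bn$.

Let $\cO\subset\{x^2>0\}$ be a smooth bounded domain containing $(-2,2)\times(0,2)$. The
function $\chi(x^1)\chi(x^2)v(t,x^2)$ belongs to $\bL(H^1_0(\cO))$, and $\rho=x^2$ on its
support. As in the previous example, it solves \eqref{main} with data in $Y^{-1}$ but
does not belong to $X^{-1}$. Again there is no solution.
\end{example}

\end{document}
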